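# Guarded Kleene Algebra with Tests: A Finite Algebraic Axiomatization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid, Kappé, Kozen and Silva proved the axioms of Guarded Kleene Algebra with Tests (GKAT) complete for bisimilarity, assuming an infinite scheme of uniqueness rules with a productivity side condition. We remove both the scheme and the side condition. The equational axioms become complete when seven Horn rules in the original signature are added. These rules hold for all values of their variables, so proofs are preserved by arbitrary substitution. Language equivalence is then obtained from the early termination axiom by equational reasoning alone. We also show that finitely many equations cannot replace the rules.

## 1 Introduction

GKAT [2] is the algebra of uninterpreted **while** programs. Its axioms follow Salomaa [10] in describing a loop as a unique fixed point:

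$$g = e\cdot g+_b f\ \Longrightarrow\ g=e^{(b)}\cdot f,\qquad\text{provided that $e$ cannot accept without acting.}\tag{W3}$$

The completeness theorems of [1, 2] assume a *uniqueness axiom*, which extends W3 to systems with any number of unknowns. This has two drawbacks. The uniqueness axiom is an infinite scheme. Moreover, the side condition is not *algebraic*: substituting **skip** for an action can turn a correct application into an incorrect one.

For regular expressions, Kozen [11] removed the corresponding side condition. An algebraic axiomatization of GKAT is asked for in the concluding section of [1], and again in [3]. The latter paper provides one for the skip-free fragment, whose syntax makes every program productive. We give one for the whole language.

**Our contributions.**

1. We axiomatize bisimilarity of GKAT expressions by finitely many equations and Horn rules (Theorem 6.3). There are no side conditions and no auxiliary symbols, and the rules do not depend on the alphabets.
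2. We show that language equivalence is the least congruence containing these provable equalities and $e\cdot0=0$ (Corollary 6.4).
3. We show that no finite set of equations axiomatizes bisimilarity (Proposition 6.5).

The word "algebraic" has the meaning it has in [1, 3]: sound under arbitrary substitution of expressions. Like W3 and the loop rule of [3], our rules are not all valid in individual relational models.

## 2 Guarded Kleene Algebra with Tests

Fix finite sets $\Sigma$ of actions and $T$ of primitive tests. Let $A$ be the set of atoms, and identify each test with a subset of $A$. Expressions are given by

$$e,f::=b\mid p\in\Sigma\mid e\cdot f\mid e+_bf\mid e^{(b)}.$$

The **equational axioms** are those of Boolean algebra together with the following.

| Union | Sequence | Loop |
|---|---|---|
| $e+_be=e$ | $(ef)g=e(fg)$ | W1: $e^{(b)}=e\,e^{(b)}+_b1$ |
| $e+_bf=f+_{\bar b}e$ | $0e=0$ | W2: $(ce)^{(b)}=(e+_c1)^{(b)}$ |
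| $(e+_bf)+_cg=e+_{b\wedge c}(f+_cg)$ | $1e=e=e1$ | |
| $e+_bf=be+_bf$ | $bc=b\wedge c$ | |
| $eg+_bfg=(e+_bf)g$ | | |

The early termination axiom $e0=0$ is not included. We write $e=_bf$ for $be=bf$, and similarly for other congruences.

We use the semantics of [1]. On an atom $a$, an expression $e$ accepts, rejects, or performs an action and becomes its derivative $e_a$. The set of atoms that $e$ accepts is $E(e)$. A loop $e^{(b)}$ rejects the atoms in $b\wedge E(e)$.

Unfolding derivatives gives a tree $[\![e]\!]:A^+\rightharpoonup\{0,1\}+\Sigma$. The operations of GKAT are defined on trees, $[\![-]\!]$ preserves them, and two expressions are bisimilar exactly when their trees coincide [1].

A tree $t$ **accepts** a word $w$ if $t(w)=1$. Thus $st$ accepts $a_0\cdots a_n$ exactly when, for some $m$, $s$ accepts $a_0\cdots a_m$ and $t$ accepts $a_m\cdots a_n$. A tree or expression is **dead** if it accepts no word. Trees $s,t$ are equal exactly when $s0=t0$ and they accept the same words.

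The equational axioms permit case analysis on atoms [2]. They also prove the *fundamental theorem* [1, 2] in the following form:

$$e=_a1,\qquad e=_a0,\qquad\text{or}\qquad e=_ap\,e_a,$$

according as $e$ accepts $a$, rejects it, or performs $p$. This is an induction on $e$ that does not use W3. The one delicate case is a loop whose body accepts some $a\in b$. There $e=e+_{\bar a}1$, so W2 and W1 give $e^{(b)}=(\bar ae)^{(b)}=_a0$.

Section 3 presents the rules. Section 4 constructs expressions for parts of a behavior. Section 5 proves completeness for dead expressions, and Section 6 extends it to all expressions. Two longer proofs are in the appendices.

## 3 Rules without side conditions

The first rule is the **while** rule of Hoare logic in equational form [12]. The second compares programs separately on their final atoms.

$$e=_{b\wedge c}e\,c\ \Longrightarrow\ e^{(b)}=_c e^{(b)}(c\wedge\bar b)\tag{Inv}$$

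$$eb=fb,\quad ec=fc\ \Longrightarrow\ e(b\vee c)=f(b\vee c)\tag{Split}$$

The conclusion of W3 remains true for a body that can be skipped, as long as $g$ rejects every atom in $b\wedge E(e)$. The next four rules guarantee this by equations. Each has the premise $g=eg+_bf$, the conclusion $g=e^{(b)}f$, and the further premises shown.

| Rule | Further premises |
|---|---|
| L1 | $e=_bx\,\bar b\,y$ |
| L2 | $e=_bx(1+_by)$ and $g=_b(x(1+_by'))^{(b)}k$ |
| L3 | $ee=_bxhy$ and $g=_bx\,h^{(b\vee c)}k$ |
| L4 | $g=_bg\,\bar b$ and $g0=e^{(b)}f\,0$ |

The last rule is a form of Newman's lemma [13]. It concerns four *locations* $i\in\{0,1,2,3\}$ and three kinds of *move* $j\in\{1,2,3\}$. A move of kind $j$ is available at location $i\ne j$ when the test $b_{ij}$ holds. It runs the program $e_{ij}$ and arrives at location $j$.

We abbreviate the equations $y_i=_{b_{ij}}e_{ij}\,y_j$, for all $i\neq j$, by saying that the family $(y_i)$ is **$j$-stable**. A *cycle* is a sequence $j_1,\dots,j_r$ of two or three distinct kinds.

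**Rule (Conf).** The variables are $e_{ij}$, $b_{ij}$, a test $c$, a family $(x_i)$, and a family $(k^{jl}_i)$ for each ordered pair of distinct kinds $j,l$. Abbreviate $z_i=x_i0$ and $\tilde e_{jl}=e_{jl}+_{b_{jl}}z_j$. The premises are:

- **(C1)** $x_i=x_ic$ for every $i$, and $c\wedge b_{j_1j_2}\wedge\dots\wedge b_{j_rj_1}=0$ for every cycle.
- **(C2)** $(z_i)$ is stable for all three kinds, and $z_{j_1}=(\tilde e_{j_1j_2}\cdots\tilde e_{j_rj_1})^{(1)}$ for every cycle.
- **(C3)** Each $(k^{jl}_i)$ is $j$-stable and $l$-stable, and
$$k^{jl}_j=_{\bar b_{jl}}1,\qquad k^{jl}_l\,x_j=_{\bar b_{lj}}k^{jl}_l\,x_l .$$
- **(C4)** $(x_i)$ is $1$-stable and $2$-stable. For each $i\ne3$, the equation $x_i=e_{i3}x_3$ holds under the test saying that $3$ is the only kind available at $i$.

The conclusion is $x_0=_{b_{03}}e_{03}\,x_3$.

Premises (C1) and (C2) make the moves terminate, and (C3) says that any two kinds of move lead to a common result. All indices have fixed finite ranges, so (Conf) is a single Horn rule.

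Let $\approx$ be the least congruence that contains the equational axioms and is closed under these seven rules. No axiom or rule mentions a particular action or primitive test. Hence every substitution instance of a derivation is a derivation.

**Theorem 3.1 (Soundness).** *The seven rules hold for all trees and all tests. In particular, $e\approx f$ implies $[\![e]\!]=[\![f]\!]$.*

The proof is in Appendix A.

**Lemma 3.2 (Postconditions).** *If every word accepted by $e$ that begins in $c$ ends in $d$, then $e\approx_ce\,d$. In particular, a dead $e$ satisfies $e\approx e0\approx ef$ for every $f$.*

*Proof.* We use induction on $e$. Tests and actions are immediate, and guarded unions follow by case analysis. For a product, take as intermediate test the set of atoms on which the first factor can end when started in $c$.

For a loop $e^{(b)}$, let $c^*\supseteq c$ be the set of atoms that can be read at its guard when it is started in $c$. By induction, $e\approx_{b\wedge c^*}e\,c^*$. Now apply (Inv) and use $c^*\wedge\bar b\subseteq d$. ∎

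We call an equality **elementary** if it follows by equational reasoning from the equational axioms and the instances of Lemma 3.2.

## 4 Blocks

Not every automaton has a solution in GKAT [16]. We isolate sets of transitions for which a candidate solution can be written down.

An **action point** is a triple $(a,p,t)$, where $a$ is an atom, $p$ is an action and $t$ is the tree of an expression. An **accepting point** is a pair $(a,\checkmark)$. Both are called *$a$-points*. The points of a tree are

$$F(t)=\{(a,t(a),\partial_at)\mid t(a)\in\Sigma\}\cup\{(a,\checkmark)\mid t(a)=1\},$$

where $\partial_a t$ is the subtree at $a$. We write $F(e)$ for $F([\![e]\!])$.

The **successors** of $(a,p,t)$ are the members of $F(t)$. The **walk** from this point performs $p$, reads an atom, and continues from the successor with that atom. It rejects if there is none.

A set of points is **separated** if it has at most one $a$-point for each atom $a$. The separated sets are exactly the sets $F(e)$.

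An **assignment** $\tau$ maps points to expressions. For a separated set $D$, let $\tau(D)$ be the guarded union that runs $\tau(x)$ on the atom of each $x\in D$ and is $0$ on all other atoms. Equations about a single value $\tau(x)$ are always read under the atom of $x$.

A block $\beta$ will consist of a finite set of action points and an assignment, both written $\beta$, with $\beta(x)=1$ for $x\notin\beta$. Its **exits** $\partial\beta$ are the successors of its points that lie outside it. The exits will always be separated.

Suppose that $\beta,\gamma$ are blocks, and that $D\supseteq\partial\gamma$ is separated and disjoint from $\gamma$. Let $\lambda$ be the assignment that equals $\gamma$ on $\gamma$, $1$ on $D$, and $0$ elsewhere. Let $h$ be the set of atoms of $D\cap\beta$, and put

$$L=\big(\beta(D\cap\beta)\,\lambda(\partial\beta)\big)^{(h)} .$$

The **alternation** $X=X[\beta,\gamma,D]$ is the assignment

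$$X(x)=\begin{cases}\beta(x)\,\lambda(\partial\beta)\,L&\text{if }x\in\beta\setminus(\gamma\cup D),\\ \lambda(x)\,L&\text{otherwise.}\end{cases}$$

**Definition 4.1.** **Blocks** are generated as follows.

1. The empty set is a block.
2. For $x=(a,p,t)$, let $c$ be the set of atoms of $F(t)$. Then $\{x\}$ is a block. Its value at $x$ is $pc$ if $x\notin F(t)$, and $(pc)^{(a)}$ otherwise.
3. Let $\beta,\gamma,D$ be as above, and assume also that $\partial\beta\subseteq\gamma\cup D$. Then $\beta\bowtie_D\gamma$ is a block with point set $\beta\cup\gamma$ and values $X[\beta,\gamma,D]$ on that set. Its exits lie in $D$.

The **size** of a block is the number of clauses used to construct it.

**Lemma 4.2.** *The expression $\beta(x)$ performs the walk from $x$ up to the first point outside $\beta$, and accepts there. The expression $X[\beta,\gamma,D](x)$ performs the walk up to the first point outside $\beta\cup\gamma$. It accepts there if that point is in $D$, and rejects otherwise.*

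*Proof.* The first statement is clear for clauses 1 and 2. Assume it for $\beta$ and $\gamma$. Since $\partial\beta$ and $D$ are separated, the atom on which either block stops identifies the current point. So $X$ resumes the walk at the correct point each time. Its loop continues exactly at the points of $D\cap\beta$, and every iteration acts. This proves the second statement, and with it the first for clause 3. ∎

Relative to a congruence, written $=$, an assignment $\tau$ is **$\beta$-stable at** $x\in\beta$ if

$$\tau(x)=\beta(x)\,\tau(\partial\beta).$$

It is **$\beta$-stable** if this holds at every $x\in\beta$. It **solves** $x=(a,p,t)$ if $\tau(x)=p\,\tau(F(t))$.

**Lemma 4.3.** *The following hold for every congruence containing the elementary equalities.*

1. *$X[\beta,\gamma,D]$ is $\gamma$-stable, and it is $\beta$-stable at the points of $\beta\setminus\gamma$.*
2. *If $\beta\subseteq\gamma$, the assignment $\tau$ is $\gamma$-stable, and $\gamma$ is $\beta$-stable, then $\tau$ is $\beta$-stable.*
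3. *An $\{x\}$-stable assignment solves $x$.*

*Proof.* (1) We have $X=L$ on $D\supseteq\partial\gamma$, and $X(\partial\beta)=\lambda(\partial\beta)L$. The claim follows from the definition and Lemma 3.2, using W1 at the points of $D\cap\beta$.

(2) For $x\in\beta$ we have $\tau(x)=\beta(x)\,\gamma(\partial\beta)\,\tau(\partial\gamma)=\beta(x)\,\tau(\partial\beta)$, because $\partial\beta\subseteq\gamma\cup\partial\gamma$.

(3) This is immediate if $x$ is not its own successor. Otherwise, unfold the loop once by W1. ∎

The main difficulty will be to prove that $X[\beta,\gamma,D]$ is also $\beta$-stable on the overlap $\beta\cap\gamma$.

Given $e$ and an expression $K$, we assign a **continuation** to each subexpression occurrence of $e$. The expression $e$ itself has continuation $K$. If an occurrence has continuation $K'$, then:

- in a guarded union, both branches have continuation $K'$;
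- in a product $fg$, the factors have continuations $gK'$ and $K'$;
- in a loop $f^{(b)}$, the body has continuation $f^{(b)}K'$.

Let $P(e,K)$ be the union of the sets $F(pK')$, over all action occurrences $p$ in $e$ and their continuations $K'$.

**Lemma 4.4.** *$P(e,K)$ is the point set of a block whose exits lie in $F(K)$. It contains every point of $F(eK)$ whose atom is not in $E(e)$. All other points of $F(eK)$ lie in $F(K)$.*

*Proof.* The last two statements follow from the transition rules. For the first, note that if $\partial\gamma\subseteq F(K)$ and $\partial\beta\subseteq\gamma\cup F(K)$, then $\beta\bowtie_{F(K)\setminus\gamma}\gamma$ is a block with exits in $F(K)$. We use this to join blocks in an induction on $e$.

A test gives the empty block. For an action, join the singletons in $F(pK)$. For a guarded union, join the blocks of the branches. For $fg$, the block for $(f,gK)$ has its exits in $F(gK)\subseteq P(g,K)\cup F(K)$, so it can be joined to the block for $(g,K)$.

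For $\ell=f^{(b)}$, take the block for $(f,\ell K)$. Its exits lie in $F(\ell K)\setminus P(\ell,K)$, which is contained in $F(K)$. ∎

## 5 Programs that never accept

A dead expression can be inserted anywhere in a loop without interfering with the loop's exits. We use this to prove completeness for dead expressions first.

Let $\sim$ be the least congruence that contains the elementary equalities and is closed under the following special case of W3:

$$g\text{ dead},\quad a\text{ an atom outside }E(e),\quad g\sim_aeg\ \Longrightarrow\ g\sim e^{(a)}g.\tag{D}$$

This rule has side conditions and is only an intermediate device. Appendix B eliminates it using L1–L3.

**Proposition 5.1.** *If $e\sim f$, then $e\approx f$.*

**Lemma 5.2.** *Let $g,g'$ be dead and let $b\wedge E(e)=0$. If $g\sim_beg$, $g'\sim_beg'$ and $g\sim_{\bar b}g'$, then $g\sim g'$.*

*Proof.* We use induction on the number of atoms in $b$. The case $b=0$ is trivial. Choose $a\in b$. By (D) and Lemma 3.2, we have $g\sim e^{(a)}\bar ag$, and likewise for $g'$. Hence $\bar ag$ and $\bar ag'$ satisfy the hypotheses for the body $e\,e^{(a)}$ and the guard $b\wedge\bar a$. They are equivalent by induction, and therefore so are $g$ and $g'$. ∎

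In the rest of this section, stability and solutions refer to $\sim$. An assignment is *dead* if all its values are.

Given a set $Q$ of action points and a dead assignment $\tau$, define $e^K$ by changing each action occurrence $p$ of $e$, with continuation $K'$, into a guarded union. On the atom $a$, with $x=(a,p,[\![K']\!])$, this union runs $p$ if $x\in Q$ and runs $\tau(x)$ otherwise.

**Lemma 5.3.** *If the dead assignment $\tau$ solves every point of $Q$, then*

$$\tau(F(eK))\sim e^K\,\tau(F(K)).$$

*Consequently, if $Q$ is contained in a block, two dead assignments that solve $Q$ and agree outside $Q$ also agree on $Q$.*

*Proof.* We use induction on $e$. For an action, use the solution equation at points of $Q$, and deadness at the other points. Tests, guarded unions and products are immediate.

Let $\ell=e^{(b)}$, and note that $E(e^{\ell K})=E(e)$. Consider the dead expressions $\tau(F(\ell K))$ and $\ell^K\tau(F(K))$. On $b\setminus E(e)$ both satisfy $g\sim e^{\ell K}g$, the first by induction and the second by W1. On $b\wedge E(e)$ both are $0$, and on $\bar b$ both are $\tau(F(K))$. Lemma 5.2 equates them.

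For the consequence, let $x\in Q\subseteq\beta$. Take $e=\beta(x)$ and choose $K$ with $F(K)=\partial\beta$. Then $x\in F(eK)$ by Lemma 4.2. The formula expresses $\tau(x)$ using only values of $\tau$ outside $Q$. ∎

**Lemma 5.4.** *A dead $\delta$-stable assignment $\tau$ solves every point of the block $\delta$.*

*Proof.* We use induction on $\delta$. Singletons are covered by Lemma 4.3(3). Let $\delta=\beta\bowtie_D\gamma$. Multiplying Lemma 4.3(1) on the right by $\tau(\partial\delta)$ shows that $\tau$ is $\gamma$-stable, and $\beta$-stable outside $\gamma$.

Let $\tau'(x)=\beta(x)\,\tau(\partial\beta)$ on $\beta$, and let $\tau'=\tau$ elsewhere. By induction, $\tau$ solves $\gamma$ and $\tau'$ solves $\beta$. The two agree outside $\beta\cap\gamma$, so they agree everywhere by Lemma 5.3. Hence $\tau$ solves $\beta\cup\gamma$. ∎

**Theorem 5.5.** *If $e,f$ are dead and $[\![e]\!]=[\![f]\!]$, then $e\approx f$.*

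*Proof.* By Lemma 4.4, applied to $e+_1f$, the set $Q=P(e,0)\cup P(f,0)$ carries a block $\delta$ without exits. The assignment $\tau(x)=\delta(x)0$ is dead and $\delta$-stable, so it solves $Q$. For this $Q$ and $K=0$, the construction of $e^K$ and $f^K$ keeps every action. Lemma 5.3 therefore gives

$$e\sim e0\sim\tau(F(e0))=\tau(F(f0))\sim f0\sim f .$$

Now apply Proposition 5.1. ∎

## 6 Completeness

From now on, stability and solutions refer to $\approx$.

### 6.1 Overlapping blocks

**Proposition 6.1.** *Every alternation $X=X[\beta,\gamma,D]$ is both $\beta$-stable and $\gamma$-stable.*

*Proof.* We use induction on the sum of the sizes of $\beta$ and $\gamma$. By Lemma 4.3(1), it remains to prove

$$X(y)\approx\beta(y)\,X(\partial\beta)\qquad\text{for }y\in\beta\cap\gamma.\tag{1}$$

Define $X'(x)=\beta(x)\,X(\partial\beta)$ on $\beta$, and $X'=X$ elsewhere. Then $X'\approx X$ outside $\beta\cap\gamma$. So $X'$ is $\beta$-stable, and $\gamma$-stable outside $\beta$. Equation (1) says that $X$ is $\beta$-stable at $y$. Equivalently, it says that $X'$ is $\gamma$-stable at $y$.

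*Singleton blocks.* By the induction hypothesis, every composite block in the construction of $\beta$ or $\gamma$ is stable under its two components. Repeated use of Lemma 4.3(2) shows that $\beta$ and $\gamma$ are $\{y\}$-stable, and hence so are $X$ and $X'$. This proves (1) if either block is $\{y\}$. We now assume that both are composite.

*Choosing a block to decompose.* By (Split), it suffices to prove (1) after multiplying both sides on the right by an arbitrary atom $a$. The two sides have the same tree by Lemma 4.2. If they become dead, Theorem 5.5 applies.

Otherwise there is an $a$-point $t\in D\setminus(\beta\cup\gamma)$ that lies in $\partial\beta$ or $\partial\gamma$. Since $\partial\gamma\subseteq D$, no $a$-point of $\partial\gamma$ lies in $\beta$. We distinguish two cases.

- If $\partial\beta$ has an $a$-point, put $(\delta,\delta_3,Y)=(\beta,\gamma,X')$.
- If it has none, then $t\in\partial\gamma$. Put $(\delta,\delta_3,Y)=(\gamma,\beta,X)$.

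In both cases:

- $Y$ is $\delta$-stable, and $\delta_3$-stable outside $\delta$;
- $\partial\delta$ has an $a$-point;
- no $a$-point of $\partial\delta_3$ lies in $\delta$.

Write $\delta=\delta_1\bowtie_{D'}\delta_2$.

*Applying (Conf).* Put $D_0=\{y\}$ and $D_j=\partial\delta_j$. Let $b_{ij}$ be the set of atoms of $D_i\cap\delta_j$, and set

$$e_{ij}=\delta_j(D_i\cap\delta_j),\qquad x_i=Y(D_i)\,a,\qquad c=a.$$

Any $\delta_j$-stable assignment $\tau$ gives a $j$-stable family $(\tau(D_i))_i$. We check the four groups of premises.

(C1) Clearly $x_i\approx x_ia$. No move is available at location $3$ on the atom $a$, which excludes the cycles through $3$. The sets $\partial\delta$ and $\partial\delta_2$ both lie in the separated set $D'$. So an $a$-point of $\partial\delta_2$ must be the $a$-point of $\partial\delta$, which is outside $\delta_1$. Hence $a\notin b_{21}$, and this excludes the remaining cycles.

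(C2) These are equations between dead expressions, so by Theorem 5.5 it suffices that they are true. The stability equations are true by Lemma 4.2. They imply $[\![z_j]\!]=[\![\tilde e_{jl}z_l]\!]$. No $\tilde e_{jl}$ accepts without acting, so the loop equations follow by Lemma A.1.

(C3) By the induction hypothesis, $X^{jl}=X[\delta_l,\delta_j,\partial\delta_j]$ is stable under $\delta_j$ and $\delta_l$. Set

$$k^{jl}_i=X^{jl}(D_i)\quad(i\ne j),\qquad k^{jl}_j=X^{jl}(D_j)+_{b_{jl}}1.$$

The last expression agrees with $X^{jl}(D_j)$ on the atoms of $D_j$, so the family is $j$-stable and $l$-stable by Lemma 3.2. On an atom outside $b_{lj}$, the expression $k^{jl}_l$ is $0$ unless $D_l$ and $D_j$ share their point with that atom. If they do, $x_l$ and $x_j$ agree on it.

(C4) The block $\delta$ is stable under $\delta_1$ and $\delta_2$, so $Y$ is too, by Lemma 4.3(2). At a point where only kind $3$ is available, we are outside $\delta$, and $Y$ is $\delta_3$-stable there.

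The conclusion of (Conf) is $Y(y)\,a\approx\delta_3(y)\,Y(\partial\delta_3)\,a$. In both cases, this is (1) multiplied by $a$. ∎

**Corollary 6.2.** *If $\beta\subseteq\gamma$ are blocks, then $\gamma$ is $\beta$-stable. In particular, every block solves its own points.*

*Proof.* The loop in $X[\beta,\gamma,\partial\gamma]$ has guard $0$, so this alternation agrees with $\gamma$ on $\gamma\cup\partial\gamma$. Apply Proposition 6.1, and then Lemma 4.3(3). ∎

### 6.2 Completeness with respect to bisimilarity

**Theorem 6.3.** *For all expressions $e,f$, we have $e\approx f$ if and only if $[\![e]\!]=[\![f]\!]$.*

*Proof.* One direction is Theorem 3.1. For the other, we prove by induction on $e$ that

$$e\,\gamma(F(K))\approx\gamma(F(eK))\qquad\text{for every $K$ and every block }\gamma\supseteq P(e,K).\tag{2}$$

For actions this is Corollary 6.2. Tests, guarded unions and products are immediate.

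Let $\ell=e^{(b)}$, and let $\beta$ be a block on $P(\ell,K)$ as in Lemma 4.4. Put $g=\beta(F(\ell K))$ and $k=\beta(F(K))$. We verify the premises of L4.

1. We have $g\approx eg+_bk$. On $b\setminus E(e)$ this is the induction hypothesis for $(e,\ell K)$, because $F(e\ell K)$ and $F(\ell K)$ agree there. On $b\wedge E(e)$ we have $e\approx1$. On $\bar b$ we have $g\approx k$.
2. Every exit of $\beta$ is in $F(\ell K)$, by Lemma 4.4 for $(e,\ell K)$. The points of $F(\ell K)$ with atom in $b$ belong to $\beta$. So all exits have atoms outside $b$, and $g\approx_bg\bar b$ by Lemma 3.2.
3. The expression $g$ rejects the atoms in $b\wedge E(e)$, so $[\![g]\!]=[\![\ell k]\!]$ by Lemma A.1. Theorem 5.5 gives $g0\approx\ell k0$.

Thus $g\approx\ell k$. By Corollary 6.2 and $\partial\beta\subseteq F(K)$, we have

$$\beta(x)\,\gamma(F(K))\approx\gamma(x)\qquad\text{for all }x\in\beta\cup F(K).$$

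This set contains $F(\ell K)$. Multiplying $g\approx\ell k$ on the right by $\gamma(F(K))$ therefore gives (2) for $\ell$.

Finally, suppose that $[\![e]\!]=[\![f]\!]$. Take a block $\gamma$ on $P(e,1)\cup P(f,1)$. Since $\gamma(F(1))\approx1$, equation (2) gives $e\approx\gamma(F(e))=\gamma(F(f))\approx f$. ∎

### 6.3 Completeness with respect to language equivalence

The normalization $t^\wedge$ replaces every transition into a dead subtree by rejection. Equality of normalized trees is language equivalence, and it is a congruence that validates $e0=0$ [1]. Let $\approx^\wedge$ be the least congruence containing $\approx$ and all instances of $e0=0$.

**Corollary 6.4.** *We have $e\approx^\wedge f$ if and only if $[\![e]\!]^\wedge=[\![f]\!]^\wedge$.*

*Proof.* Soundness is immediate. For completeness, give $e$ the continuation $1$, and consider the action occurrences $p$ whose continuation $K'$ is dead.

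Replacing each of these by $pK'0$ does not change the tree, so it preserves $\approx$ by Theorem 6.3. Early termination then replaces each $pK'0$ by $0$. The resulting expression $e^\circ$ has the tree $[\![e]\!]^\wedge$. Hence $e\approx^\wedge e^\circ\approx f^\circ\approx^\wedge f$. ∎

### 6.4 Equations alone do not suffice

The following adapts the prime-period arguments of Conway [14] and Sewell [15]. An equation is *valid* if it holds in the tree semantics over all alphabets.

**Proposition 6.5.** *If $p\in\Sigma$, no finite set of valid equations proves $(p^q)^{(1)}=p^{(1)}$ for every prime $q$.*

*Proof.* Fix an atom $a$. If an expression acts forever on the input $aaa\cdots$, it eventually iterates one loop forever. Call the number of actions in one iteration its *period*. Let $n$ bound the number of variable occurrences on either side of the given equations, and let $q>n$ be prime. We show that rewriting by an equation preserves whether $q$ divides the period.

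The period can change only if the run enters the rewritten instance and never leaves it. By validity, the two sides call the same sequence of program variables on this input. If some call never returns, the periods are equal.

Otherwise the two sides iterate loops that make $m$ and $m'$ calls per iteration. We have $1\le m,m'\le n$, because on a constant input an inner loop is either skipped or never left. The average number of actions per call is the same on both sides. So the periods have ratio $m:m'$, and $q$ divides both or neither.

The expressions in the statement have periods $q$ and $1$. ∎

## 7 Related work

Theorem 6.3 and Corollary 6.4 strengthen the two completeness results of [1], the second of which was first proved in [2]. We use the tree semantics of [1] and its plan of reaching language equivalence by pruning dead branches. Kappé [5] surveys the axiomatization problem.

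The closest earlier result is the finite algebraic axiomatization of skip-free GKAT by Kappé, Schmid and Silva [3], generalized in [4]. It builds on work of Grabmayer and Fokkink [8]. From [8] we take the strategy of constructing a provable solution of the collapsed automaton and comparing both expressions with it.

Equation (2) and Lemma 5.3 are versions of the uniqueness of solutions for the automaton of an expression. We recall a derivation of that uniqueness from W3 in Pham's thesis [9].

Other complete calculi change the language or the form of proofs. Rooduijn, Kozen and Silva [7] use cyclic proofs. Van Koevering, Silva, Zhang and Kappé [6] avoid an infinite scheme in a language with **goto**, where label environments represent systems of equations.

## 8 Discussion

We have shown that bisimilarity of GKAT expressions is the equational theory of a finitely axiomatized quasivariety in the original signature. Two stronger statements are not proved here.

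First, our axiomatization of language equivalence has two layers. Rules L4 and (Conf) take information from equations between dead programs, and early termination erases that information. We therefore apply the rules only to $\approx$. We do not know whether finitely many Horn rules valid in the language model are complete by themselves.

Second, the approach suggested in [1] was to describe loops as least fixed points. Our loop rules use uniqueness instead, and L1 can fail in a relational model with cycles. We leave open whether GKAT equivalence has a finite axiomatization valid in every relational model.

It would also be useful to replace (Conf) by a smaller rule.

## A Detailed proofs for Section 3: Rules without side conditions

In this appendix, program variables denote trees.

**Lemma A.1.** *If $g=eg+_bf$ and $g$ rejects every atom in $b\wedge E(e)$, then $g=e^{(b)}f$.*

*Proof.* Put $e'=\overline{E(e)}\,e$. Both $g$ and $e^{(b)}f$ solve $x=e'x+_bf$. Since $e'$ must act before accepting, two solutions agree on every word, by induction on its length. ∎

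*Proof of Theorem 3.1.* The premise of (Inv) says that an iteration started in $c$ can end only in $c$, and the conclusion follows. The premises of (Split) imply that $e0=f0$, and that $e$ and $f$ accept the same words ending in $b\vee c$.

For the loop rules, let $a\in b\wedge E(e)$. By Lemma A.1, it suffices to show that $g$ rejects $a$. A product accepts an atom only if all its factors do.

- In L1, no such $a$ exists.
- In L2, $x$ accepts $a$. So does $x(1+_by')$, and its loop therefore rejects $a$.
- In L3, both $x$ and $h$ accept $a$, so $x\,h^{(b\vee c)}k$ rejects it.
- In L4, $g0$ rejects $a$, so $g$ does not act on $a$. It does not accept $a$ either, since $g=_bg\bar b$.

It remains to treat (Conf). By (C2), the two sides of the conclusion are equal after multiplication by $0$. We must show that they accept the same words $a_0\cdots a_n$ with $a_0\in b_{03}$. We may assume that $a_n\in c$ and that the word is in the domain of $z_0$, since otherwise neither side accepts it.

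*Configurations.* A configuration is either $\bot$ or a pair $(m,i)$ such that $a_m\cdots a_n$ is in the domain of $z_i$. If $a_m\in b_{ij}$, there is a move of kind $j$ from $(m,i)$. It leads to $(m',j)$ if $e_{ij}$ accepts $a_m\cdots a_{m'}$, and to $\bot$ if there is no such $m'\le n$. The index $m'$ is unique, and $(m',j)$ is a configuration because $(z_i)$ is stable.

*Termination.* An infinite sequence of moves would contain a cycle of moves at a single position $m$. By (C1) we have $m<n$. The corresponding loop in (C2) then rejects $a_m$, whereas $z_{j_1}$ acts on $a_m$. This is a contradiction.

*Invariance.* Give $(m,i)$ the value $1$ if $x_i$ accepts $a_m\cdots a_n$, and $0$ otherwise. Give $\bot$ the value $0$. We show by well-founded induction that every move preserves the value. Applied at $(0,0)$, this proves the conclusion.

By (C4), the only case to consider is a move of kind $3$ from a configuration $\kappa$ that also has a move of kind $j\in\{1,2\}$. The latter move preserves the value. Extend each of the two moves by moves of kinds $j$ and $3$ for as long as possible. By induction, these extensions preserve values. So it suffices to show that their endpoints have the same value. This is clear if both are $\bot$.

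Suppose that one endpoint is $(m,r)$, and write $\{r,r'\}=\{j,3\}$. Then $a_m\notin b_{rr'}$, so $k^{rr'}_r$ accepts $a_m$. By stability, the member of the family $k^{rr'}$ at $\kappa$ accepts the input from $\kappa$ up to position $m$.

Stability carries this property along the other sequence of moves. That sequence therefore ends at some $(m',r'')$ with $m'\le m$. By symmetry, $m'=m$.

If $r''=r$, the endpoints coincide. Otherwise $k^{rr'}_{r'}$ accepts $a_m$ and $a_m\notin b_{r'r}$. The last equation of (C3) then gives $x_r=_{a_m}x_{r'}$, so the values agree. ∎

## B Detailed proofs for Section 5: Programs that never accept

Fix an atom $a$. The **$a$-run** of $u$ is the sequence $u_0=u$, $u_{i+1}=(u_i)_a$, continued for as long as $u_i$ acts on $a$.

**Lemma B.1.** *Suppose that the $a$-run of $u$ is infinite. Then there are $m\ge0$, $l\ge1$, expressions $h,k$ and a test $b\ni a$ such that $h_l$ accepts $a$ and*

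$$u_m\approx_ah^{(b)}k,\qquad u_{m+i}\approx h_i\,h^{(b)}k\quad(1\le i\le l).$$

*Proof.* We use induction on $u$. A guarded union reduces to the branch selected by $a$. In a product, the run either stays in the first factor, in which case we append the second factor to $k$, or it passes to the second factor, in which case we shift $m$.

For a loop, either the run of the body is infinite, and we append the loop to $k$, or the body accepts after $l\ge1$ steps. In the last case take $m=0$ and $k=1$. ∎

Let $g$ be dead. Say that $u$ **fits** $g$ if $g\approx_aug$. Say that $u$ is **tight** for $g$ if, in addition, $g\approx u^{(a)}g$. These are the common premise and the conclusion of L1–L3, with $b=a$ and $f=g$.

By L2 with $y=y'=1$, tightness depends only on the $\approx_a$-class of $u$. A further use of L2 gives:

> (∗) If $u\approx_ax(1+_ay)$ and $u'\approx_ax(1+_ay')$ both fit $g$, then $u$ is tight if and only if $u'$ is.

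The next lemma makes the side branches of an $a$-run dead, one at a time.

**Lemma B.2.** *Suppose that $u$ fits the dead expression $g$, and that its $a$-run begins with the actions $p_1,\dots,p_n$, where $n\ge0$. Put*

$$J=1+_ag,\qquad z=\prod_{i=1}^np_i\,(1+_au_ig).$$

*Then $z\,u_nJ$ fits $g$, and it is tight if and only if $u$ is.*

*Proof.* Since $g$ is dead, we have $Jg\approx g$ and $J(1+_ay)\approx J$ for every $y$. By (∗), $u$ is tight if and only if $uJ$ is. This settles the case $n=0$. For $n\ge1$, define

$$C(y_1,\dots,y_n)=p_1\Big(p_2\big(\cdots p_n(u_nJ+_ay_n)\cdots+_ay_2\big)+_ay_1\Big).$$

The fundamental theorem and deadness give

$$uJ\approx_aC(u_1J,\dots,u_nJ),\qquad z\,u_nJ\approx C(u_1g,\dots,u_ng).$$

Change the arguments from $u_iJ$ to $u_ig$, one at a time. Every intermediate expression fits $g$, because $u_iJg\approx u_ig\approx u_igg$.

At the $i$th change, let $x$ be the current expression with its $i$th argument replaced by $1$. Multiplication by $1+_ay$ leaves $u_nJ$ and the other arguments unchanged, and it puts $y$ in the $i$th position. The expressions before and after the change are therefore equivalent to $x(1+_au_iJ)$ and $x(1+_au_ig)$. So (∗) applies. ∎

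Write $e_w$ for the iterated derivative of $e$ along a word $w$.

**Lemma B.3.** *Let $g$ be dead and $a\notin E(e)$. Suppose that $g\approx_aeg$, and that $g_w\approx(eg)_w$ for every word $w$ beginning with $a$ for which these derivatives exist. Then $e$ is tight for $g$.*

*Proof.* We apply Lemma B.2 to $u=e$, distinguishing three cases.

*The $a$-run of $e$ rejects after $n$ steps.* Then $z\,e_nJ\approx_az\,\bar a\,0$, which is tight by L1.

*The $a$-run of $e$ is infinite.* By Lemma B.1, choose $n$ with $e_n\approx_ah^{(b)}k$ and $a\in b$. Lemma 3.2 gives $z\,e_nJ\approx_az\,h^{(b)}\,\bar a\,kJ$, which is again tight by L1.

*The $a$-run of $e$ accepts after $n\ge1$ steps.* Then $z\,e_nJ\approx z$, so we must show that $z$ is tight. The $a$-run of $g$ is infinite. Let $q_1,q_2,\dots$ be its actions, and put $s_i=q_i(1+_ag_i)$. Then

$$s_i\approx s_ia,\qquad g_{i-1}\approx_as_ig_i.$$

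The hypothesis on derivatives gives $g_i\approx e_ig$ for $1\le i\le n$, and $g_{i+n}\approx g_i$ for $i\ge1$. Hence

$$z\approx s_1\cdots s_n,\qquad s_{i+n}\approx s_i .$$

Apply Lemma B.1 to $g$, obtaining $m,l,h,b,k$, and put $g'=h^{(b)}k\,0$. Since $g$ is dead, we have $g_m\approx_ag'$ and $g_{m+i}\approx h_ig'$ for $1\le i\le l$.

The body $h$ fits $g'$ by W1. It is tight for $g'$ by L3, with $x=1$, $y=h$ and $c=b$. By Lemma B.2, the expression $z'=s_{m+1}\cdots s_{m+l}$ is also tight for $g'$. With $x=s_1\cdots s_m$, it follows that

$$g\approx_ax\,z'^{(a)}g'.$$

Every positive power of $z$ fits $g$. For large $j$, periodicity gives $z^{2^j}z^{2^j}\approx x\,z'y$ for some $y$. So $z^{2^j}$ is tight for $g$ by L3.

Finally, L3 with $x=y=1$ shows that a fitting expression is tight whenever its square is. Applying this $j$ times shows that $z$ is tight. ∎

*Proof of Proposition 5.1.* Write $e\approx^*f$ if $e\approx f$ and $e_w\approx f_w$ for every word $w$. By soundness, these derivatives exist for the same words. We show that $\approx^*$ contains $\sim$.

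The relation $\approx^*$ is a congruence. Indeed, derivatives of a compound expression are built from derivatives of its components, in a way that depends only on the trees of those components.

It contains the equational axioms. Corresponding derivatives of the two sides of an axiom are either identical or related by one application of that axiom. It also contains the instances of Lemma 3.2, because corresponding derivatives are again related by that lemma.

It remains to prove closure under (D). Suppose that $g$ is dead, $a\notin E(e)$, and $ag\approx^*aeg$. Lemma B.3 gives $g\approx e^{(a)}g$.

Now fix $w$. The derivative $(e^{(a)}g)_w$ has one of two forms, for some suffix $v$ of $w$. It is $e_v\,e^{(a)}g$ if the run is still inside the loop, and $g_v$ if the run has left it. Applying the premise once per iteration gives $g_w\approx e_vg$ in the first case and $g_w\approx g_v$ in the second. Since $g\approx e^{(a)}g$, both cases give $g_w\approx(e^{(a)}g)_w$. ∎
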